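\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mn}{\mathbb{M}_{sym}^{n\times n}}
\newcommand{\MD}{\mathbb{M}_{D}^{n\times n}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{{\rm Id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[A direct proof of spatial regularity in perfect plasticity]
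{A direct proof of spatial regularity in dynamic and quasi-static perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Babadjian, Giacomini and Mora on the local $H^1$ regularity of the stress, and in dynamics of the velocity, in perfect plasticity with a positively curved yield surface. The estimate follows by inserting one explicit test stress, a corrected local average of the solution, in the principle of maximum plastic work. The flow rule is not differentiated in space, and a regularization is needed only to show that solutions exist. The theorem is obtained in every dimension and without smoothness of the yield surface. The same test stress recovers the known uniform estimates for the Norton-Hoff approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metal loaded beyond a certain threshold does not return to its initial shape. In the absence of hardening, the dissipated energy grows only linearly with the rate of permanent deformation, and this deformation may concentrate on surfaces. It is therefore far from obvious that the stress or the velocity have square integrable spatial derivatives.\medskip

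For a body occupying $\Om\subset\R^n$, the unknowns of small strain perfect plasticity are the displacement $u$, the elastic and plastic strains $e$ and $p$, and the stress $\sigma$. Together with initial and boundary conditions, they satisfy
\begin{equation}\label{eq:model}
\ddot u-\Div\sigma=f,\qquad Eu=e+p,\qquad \sigma=\C e\in\K,\qquad \sigma\cdot\dot p=\max_{\tau\in\K}\tau\cdot\dot p .
\end{equation}
Here $Eu$ is the symmetric gradient, $\C$ is the elasticity tensor, and $\K=K+\R\,\Id$, where $K$ is a compact convex set of trace free matrices. The last relation is the flow rule, written as the principle of maximum plastic work. The quasi-static model is obtained by dropping $\ddot u$. For the existence theory, in which $p$ is a measure, we refer to \cite{J,Su,DDM,FG} in the quasi-static case and to \cite{AL,BM1} in dynamics.\medskip

When $K$ is a ball (the Von Mises criterion), the stress is locally $H^1$. This is due to Seregin for the static problem (see \cite{FS}) and to Bensoussan and Frehse \cite{BF} for quasi-static evolutions; other approximation schemes are used in \cite{Dem,Lo}. A pressure dependent planar model is treated in \cite{BM2}, and short time regularity in dynamics, for compactly supported data, in \cite{Mi}. Babadjian, Giacomini and Mora \cite{BGM} reached every $K$ whose boundary is $C^2$ with positive definite second fundamental form. They prove that $\sigma$ and $\dot u$ belong to $L^\infty(0,T;H^1_{loc})$ in dynamics, and that $\sigma$ does in the quasi-static case if $n\le4$. To this end they introduce a two-parameter Norton-Hoff approximation and first establish a non-uniform $H^1_{loc}$ bound for it. They then differentiate the approximate flow rule, by means of a generalized chain rule and of a formula for the derivative of the projection onto $K$, and pass to the limit in the resulting estimate.

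The aim of this article is to prove these results directly. Theorems~\ref{thm:strong} and~\ref{thm:qsevol} below contain Theorems~3.4 and~4.4 of \cite{BGM}, on perfect plasticity. Theorems~\ref{thm:reg} and~\ref{thm:qsreg} contain the uniform Norton-Hoff estimates, Theorems~3.3 and~4.3 of \cite{BGM}. We only need $K$ to be uniformly convex, so that corners are allowed, and the restriction $n\le4$ disappears for perfect plasticity. As in \cite{BGM}, the Tresca criterion is not covered.\medskip

Let us describe the idea on a formal stationary version of \eqref{eq:model}, with $\C$ the identity and no loads. Then $v=\Div\sigma$, and the flow rule says that
\begin{equation}\label{eq:toy}
\int_\Om(\sigma\cdot\eta+v\cdot\Div\eta)\,dx\ge0\qquad\text{whenever }\sigma+\eta\in\K .
\end{equation}
Let $M_h\sigma$ be an average of $\sigma$ at scale $h$ and let $\psi$ be a cut-off function. The variation $\eta=\psi(M_h\sigma-\sigma)$ is admissible by convexity. It behaves like $h^2\psi\Delta\sigma$, which is the natural test function for an $H^1$ estimate. However, its divergence contains the term $h^2(\Delta\sigma)\nabla\psi$, which cannot be controlled. We cancel this term by an explicit corrector of size
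$$
h^2\big(\sqrt\psi\,|\nabla\sigma_D|+1\big),
$$
where $\sigma_D$ is the trace free part of $\sigma$. The point is that there is room in $K$ for such a corrector. Since $K$ is an intersection of balls of fixed radius, averaging moves $\sigma_D$ away from $\partial K$ by a multiple of the variance $h^2\psi|\nabla\sigma_D|^2$. Mixing with an interior point of $K$, with weight $Lh^2$, gains a further multiple of $Lh^2$. For large $L$ these two gains dominate the corrector, by Young's inequality. The corrected variation is thus admissible in \eqref{eq:toy}, and the estimate follows. In the actual proof, $|\nabla\sigma_D|$ is replaced by a mean square difference quotient, so that no regularity has to be known in advance.

Testing a variational inequality with a smoothed solution that respects the constraint goes back to Brezis and Stampacchia \cite{BS}, and the nonlocal energies we use are of the type studied in \cite{BBM}. The corrector is a counterpart, on the side of stresses, of the integrations by parts in \cite{FS,BF,BGM}, which trade $\nabla\dot u$ for $E\dot u$ and eliminate the pressure. That the curvature of a general $K$ can pay for the localization error is the insight of \cite{BGM}. Our contribution is to obtain this compensation from the variance identity, inside a single test stress.\medskip

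Section~\ref{sec:prel} collects notation and elementary tools. The test stress is built in Section~\ref{sec:test}. Sections~\ref{sec:dyn} and~\ref{sec:qs} deal with the dynamic and the quasi-static model. The regularity proof consists of Lemmas~\ref{lem:balls}, \ref{lem:av} and~\ref{lem:div}, Proposition~\ref{prop:test}, and the proofs of Theorems~\ref{thm:reg} and~\ref{thm:qsreg}. The rest concerns existence and uniqueness. It follows classical lines and is included so that no result of \cite{BGM} is used. The Appendix contains an integration by parts formula needed only for uniqueness.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Throughout, $n\ge2$ and $\Om\subset\R^n$ is a bounded connected open set with Lipschitz boundary and outer normal $\nu$. The boundary is the disjoint union of two relatively open sets $\Gamma_D$, $\Gamma_N$ and of their common relative boundary $\Gamma$. We write $\Mn$ for the symmetric matrices, $\MD$ for the trace free ones, $\xi_D:=\xi-\frac1n(\tr\xi)\Id$, and $\odot$ for the symmetric tensor product. Repeated indices are summed.

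The set $K\subset\MD$ is compact and convex, with $0$ in its interior, and $\K:=K+\R\,\Id$. We denote by $d$ the distance to $\K$, by $\Pi_\K$ the projection onto $\K$, and by $I_\K$ the function equal to $0$ on $\K$ and to $+\infty$ elsewhere. The support function of $K$ is $H(q):=\max_{\xi\in K}\xi\cdot q$. For an $\MD$-valued measure $p$ we set $H(p):=H(dp/d|p|)|p|$.

We abbreviate $(a,b):=\int_\Om a\cdot b\,dx$, $\|\cdot\|_r:=\|\cdot\|_{L^r(\Om)}$ and $\|\cdot\|:=\|\cdot\|_2$. Domains and targets are mostly omitted: for instance, $L^2(H^1)$ means $L^2(0,T;H^1(\Om))$. The space $H_{\Div}$ consists of the $\Mn$-valued $L^2$ fields with divergence in $L^2$, and $BD$ of the $L^1$ vector fields $u$ such that $Eu$ is a bounded measure. We write $\mathcal M$ for the bounded measures on $\Om\cup\Gamma_D$. For maps with values in $BD$ or $\mathcal M$, measurability and time derivatives are meant in the weak* sense.

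We use Korn's inequality and the basic properties of $BD$ (see \cite{T}): the embedding in $L^{n/(n-1)}$, the $L^1$ trace with Green's formula, and the inequality $\|z\|_1\le C\|Ez\|_1$ when $z$ vanishes on $\Gamma_D\neq\emptyset$ or is orthogonal to the rigid motions. We also use Ne\v cas' lemma: if $\pi\in L^2(\Om)$ and $\nabla\pi\in W^{-1,n}(\Om)$, then $\pi\in L^n(\Om)$ (see \cite[Chapter~III]{Ga}).

\subsection{Admissible fields and stress-strain duality}

Let
$$
V:=\{z\in H^1:\ z=0\text{ on }\Gamma_D\},\qquad
\Sigma:=\{\eta\in H_{\Div}:\ (\eta,Ez)+(\Div\eta,z)=0\ \text{ for all }z\in V\}.
$$
Thus $\eta\in\Sigma$ is the weak form of $\eta\nu=0$ on $\Gamma_N$. Given $w\in H^1$, every pair $(u,e)\in BD\times L^2$ determines a measure $p\in\mathcal M$ through
\begin{equation}\label{eq:kin}
p=Eu-e\ \text{ in }\Om,\qquad p=(w-u)\odot\nu\,\HH^{n-1}\ \text{ on }\Gamma_D .
\end{equation}
We write $(u,e,p)\in\mathcal A_w$ if, in addition, $\tr p=0$. For $\eta\in H_{\Div}$ with $u\cdot\Div\eta\in L^1$ we set
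\begin{equation}\label{eq:pair}
\pair\eta p:=(\eta,Ew-e)+(\Div\eta,w-u).
\end{equation}
Let $O$ be the open set $\R^n\setminus(\Gamma_N\cup\Gamma)$. By Green's formula, $\pair\eta p=\int\eta\cdot dp$ for $\eta\in C_c^\infty(O)$. Following \cite{KT,FG}, the product $[\tau_D\cdot p]$ is the distribution $\phi\mapsto\pair{\phi\tau}p$ on $O$. We recall its standard properties.

\begin{lemma}\label{lem:dual}
Let $(u,e,p)\in\mathcal A_w$ and let $\tau\in H_{\Div}$ take values in $\K$. Assume that $u\in L^2$ or that $\Div\tau\in L^n$; in the second case $\tau\in L^n$. Then $[\tau_D\cdot p]=\hat\tau\cdot p$ for a Borel map $\hat\tau:\Om\cup\Gamma_D\to K$ that equals $\tau_D$ $\LL^n$-a.e. In particular, $[\tau_D\cdot p]\le H(p)$. On $\Gamma_D$ this measure is $(\tau\nu)_{\rm tan}\cdot(w-u)\,\HH^{n-1}$, where $(\tau\nu)_{\rm tan}$ is the tangential traction.
\end{lemma}

\begin{proof}
Let $r=2$ in the first case and $r=n$ in the second. Then $\tau\in L^r$, by Ne\v cas' lemma and the identity $\frac1n\nabla\tr\tau=\Div\tau-\Div\tau_D$. Local translations, mollification and a partition of unity give $\tau_i\in C^\infty(\overline\Om;\K)$ with $\tau_i\to\tau$ and $\Div\tau_i\to\Div\tau$ in $L^r$. Hence $(\tau_i)_D\cdot p\to[\tau_D\cdot p]$ as distributions. Take for $\hat\tau$ a weak* limit point of $(\tau_i)_D$ in $L^\infty$ of the measure $|p|+\LL^n|_\Om+\HH^{n-1}|_{\Gamma_D}$. On $\Gamma_D$ the vector $w-u$ is tangential, since $\tr p=0$, and the tangential part of $\hat\tau\nu$ is $(\tau\nu)_{\rm tan}$ by the definition of the latter \cite[Section~1.2]{FG}.
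\end{proof}

\subsection{Uniformly convex yield regions}

We call $K$ \emph{uniformly convex} if there is $R>0$ such that $K\subset\overline B(\xi-RN,R)$ for every $\xi\in\partial K$ and every outer unit normal $N$ at $\xi$. In this case we let $Z$ be the set of the centers $\xi-RN$, and we put
$$
Q(\xi):=(R+d(\xi))^2\qquad\text{for }\xi\in\Mn .
$$

\begin{lemma}\label{lem:balls}
\begin{itemize}
\item[(a)] If $\partial K$ is $C^2$ with positive definite second fundamental form, then $K$ is uniformly convex.
\item[(b)] If $K$ is uniformly convex, then $Q(\xi)=\max\{R^2,\ \sup_{a\in Z}|\xi_D-a|^2\}$ and $|\xi_D|^2\le4Q(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is a weak form of Blaschke's rolling theorem. The required inclusion amounts to $N(\xi)\cdot(\xi-\xi')/|\xi-\xi'|^2\ge1/(2R)$ for distinct $\xi,\xi'\in\partial K$. Near the diagonal this quotient has a positive lower bound, by Taylor's formula. Elsewhere it is continuous and positive, because $\partial K$ contains no segment. We conclude by compactness.

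(b) The triangle inequality gives $|\xi_D|\le2R+d(\xi)$ and $|\xi_D-a|\le R+d(\xi)$ for $a\in Z$. If $\xi\notin\K$, the latter is an equality for the ball attached to the projection of $\xi_D$ onto $K$ and to the normal pointing towards $\xi_D$.
\end{proof}

In order to cover viscoplastic approximations at the same time, we call \emph{potential} either $\gamma=I_\K$ or a \emph{viscous potential}
$$
\gamma(\xi)=\int_0^{d(\xi)}r\beta(r)\,dr,
$$
where $\beta\ge0$ is nondecreasing, Lipschitz, and constant for large $r$. A viscous potential is convex, and $D\gamma(\xi)=\beta(d(\xi))(\xi-\Pi_\K\xi)$ is Lipschitz and trace free. The Norton-Hoff potentials of \cite{BGM} correspond, up to an additive constant, to
$$
\beta(r)=(1+\min\{r^2,\lambda^2\})^{\frac1{2\alpha}-\frac12},\qquad\alpha\in(0,1],\quad\lambda>0 .
$$
Since $r\beta(r)/(R+r)$ is nondecreasing, every viscous potential has the form
\begin{equation}\label{eq:Phi}
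\gamma=\Phi(Q),\qquad\Phi\text{ convex and nondecreasing on }[R^2,\infty),\quad\Phi(R^2)=0 .
\end{equation}

\subsection{An averaging operator}\label{sec:av}

Fix open sets $\omega\subset\subset\omega'\subset\subset\Om$, take $\varphi\in C_c^\infty(\omega';[0,1])$ equal to $1$ on $\omega$, and let $\psi:=\frac14\varphi^6$. Then $\sqrt\psi$ is Lipschitz, and the derivatives of $\psi$ up to order three are bounded by $C\sqrt\psi$. We always take $h\in(0,1)$ smaller than the distance from ${\rm supp}\,\psi$ to $\partial\omega'$. Constants never depend on $h$, and functions on $\Om$ are extended by zero.

Let $c_n:=1/\HH^{n-1}(S^{n-1})$. We use two kernels, which vanish for $|y|\ge1$ and are given for $|y|<1$ by
$$
\mu(y):=c_n|y|^{1-n},\qquad G(y):=c_n\int_{|y|}^1(1-r)r^{1-n}\,dr .
$$
The first is a probability density. They are chosen so that
\begin{equation}\label{eq:G}
0\le G\le\mu,\qquad|\nabla G|\le\mu,\qquad\Delta G=\mu-\delta_0 .
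\end{equation}
Indeed, $\nabla G=-(1-|y|)_+\,c_ny/|y|^n$ and $\Div(c_ny/|y|^n)=\delta_0$. For $\zeta,z\in L^2$ we write $\partial^h_y\zeta(x):=(\zeta(x+hy)-\zeta(x))/h$ and
\begin{gather*}
M_h\zeta(x):=\int\mu(y)\zeta(x+hy)\,dy,\qquad\zeta^h(x):=\int G(y)\zeta(x+hy)\,dy,\\
D_h\zeta:=\Big(\int\mu(y)|\partial_y^h\zeta|^2\,dy\Big)^{1/2},\qquad
\EE_h(z,\zeta):=\frac12\iint\psi(x)\mu(y)\,\partial^h_yz\cdot\partial^h_y\zeta\,dx\,dy .
\end{gather*}
The quantity that we shall estimate is $[\zeta]_h^2:=\EE_h(\zeta,\zeta)=\frac12\int\psi(D_h\zeta)^2\,dx$.

\begin{lemma}\label{lem:av}
Let $\zeta,z\in L^2$.
\begin{itemize}
\item[(a)] We have $h^2\Delta\zeta^h=M_h\zeta-\zeta$, $\ |\nabla\zeta^h|\le D_h\zeta$, and $|\zeta^h|\le|\zeta|+hD_h\zeta$.
\item[(b)] If $\zeta\in H^1(\omega')$, then $[\zeta]_h\le\|\nabla\zeta\|_{L^2(\omega')}$. Conversely, if $[\zeta]_h\le X$ for all small $h$, then $\zeta\in H^1(\omega)$ and $\|\nabla\zeta\|_{L^2(\omega)}\le CX$.
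\item[(c)] If $P=\psi\Delta+A_k\partial_k$, with matrix coefficients $|A_k|\le C\sqrt\psi$, then
$$
|(z,P\zeta^h)+\EE_h(z,\zeta)|\le C\|z\|\,[\zeta]_h .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:G}, since $\nabla\zeta^h=-\int\partial_y^h\zeta\otimes\nabla G(y)\,dy$. The first half of (b) is the usual bound on difference quotients. The second half follows from (a), because $\zeta^h\to(\int G)\,\zeta$ in $L^2$.

In (c), the first order terms are handled by (a). The change of variables $(x,y)\mapsto(x+hy,-y)$ preserves $\mu(y)\,dx\,dy$ and reverses the sign of $\partial^h_y\zeta$. Therefore
$$
(z,\psi\Delta\zeta^h)=-\frac12\iint\mu\,\partial^h_y(\psi z)\cdot\partial^h_y\zeta
=-\EE_h(z,\zeta)-\frac12\iint\mu\,(\partial^h_y\psi)\,z(x+hy)\cdot\partial^h_y\zeta .
$$
Now use $|\partial^h_y\psi(x)|\le C(\sqrt{\psi(x)}+\sqrt{\psi(x+hy)})$, the Cauchy-Schwarz inequality, and the same change of variables.
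\end{proof}

\section{An admissible variation of the stress}\label{sec:test}

Subscripts on $\psi$ denote partial derivatives. For a symmetric matrix field $s$ we let $b:=\Div s$ and define the symmetric field $B(s):=B^1+B^2+B^3$ by
\begin{gather*}
B^1_{ij}:=\psi_k(\partial_ks_{ij}-\partial_js_{ik}-\partial_is_{jk}),\\
B^2_{ij}:=b_i\psi_j+b_j\psi_i-b_k\psi_k\delta_{ij},\qquad
B^3_{ij}:=\psi_{kl}s_{kl}\delta_{ij}-s_{ij}\Delta\psi .
\end{gather*}
This is the corrector. It will be applied to the deviatoric part of the stress only, which is the part on which $K$ gives information.

\begin{lemma}\label{lem:div}
Let $\sigma$ be an $\Mn$-valued distribution, $s:=\sigma_D$ and $F:=\Div\sigma$. Then
$$
\Div\big(\psi\Delta\sigma+B(s)\big)=PF+\RR(s),
$$
where
$$
(PF)_i:=\psi\Delta F_i+2\psi_k(\partial_kF_i-\partial_iF_k)+\psi_i\Div F,\qquad
\RR(s)_i:=\psi_{ijk}s_{jk}-\psi_{jkk}s_{ij}.
$$
\end{lemma}

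\begin{proof}
Write $\sigma=s+\pi\Id$. The product rule gives
\begin{align*}
\partial_j(\psi\Delta\sigma_{ij})&=\psi\Delta F_i+\psi_k\Delta s_{ik}+\psi_i\Delta\pi,\\
\partial_jB^1_{ij}&=\psi_k(\partial_kb_i-\partial_ib_k)-\psi_k\Delta s_{ik}-\psi_{jk}\partial_is_{jk},\\
\partial_jB^2_{ij}&=\psi_k(\partial_kb_i-\partial_ib_k)+\psi_i\Div b+b_i\Delta\psi,\\
\partial_jB^3_{ij}&=\psi_{jk}\partial_is_{jk}-b_i\Delta\psi+\RR(s)_i .
\end{align*}
Add these lines and use $F=b+\nabla\pi$.
\end{proof}

Note that Lemma~\ref{lem:av}(c) applies to $P$. For $\sigma\in H_{\Div}$ and $s:=\sigma_D$ we now set
$$
\Theta_h:=\psi\Delta\sigma^h+B(s^h).
$$
By Lemmas~\ref{lem:av}(a) and~\ref{lem:div}, $\Theta_h$ is a compactly supported element of $H_{\Div}$, and
\begin{equation}\label{eq:Theta}
\begin{gathered}
\Div\Theta_h=P(\Div\sigma)^h+\RR(s^h),\\
|B(s^h)|\le C\sqrt\psi\,(D_hs+|s|),\qquad|\RR(s^h)|\le C\sqrt\psi\,|s^h| .
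\end{gathered}
\end{equation}
The next statement is the only place where the curvature of $K$ is used.

\begin{proposition}[\bf The test stress]\label{prop:test}
Let $K$ be uniformly convex and $c>0$. There is $L>0$, depending only on $K$, $c$ and $\psi$, with the following property. Let $\sigma,\rho\in H_{\Div}$, with $\overline B(\rho_D,c)\subset K$ a.e., let $Lh^2\le\frac14$, and set
$$
\tau:=\sigma+h^2\big(\Theta_h+L(\rho-\sigma)\big).
$$
If $\sigma\in\K$ a.e., then $\tau\in\K$ a.e. More generally, $\int_\Om\gamma(\tau)\,dx\le\int_\Om\gamma(\sigma)\,dx$ for every potential~$\gamma$.
\end{proposition}

\begin{proof}
Put $\kappa:=Lh^2$ and $\tilde\rho:=\rho+B(s^h)/L$. By Lemma~\ref{lem:av}(a),
$$
\tau=(1-\psi-\kappa)\,\sigma+\psi\,M_h\sigma+\kappa\,\tilde\rho .
$$
Thus, for a.e.\ $x$, the matrix $\tau_D(x)$ is the barycenter of a probability measure $m$. This measure puts mass $1-\psi-\kappa\ge\frac12$ at $s(x)$, mass $\psi$ on the values $s(x+hy)$, and mass $\kappa$ at $\tilde\rho_D(x)$. Let $a\in Z$. In the variance identity
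$$
|\tau_D-a|^2=\int|\xi-a|^2\,dm(\xi)-\frac12\iint|\xi-\xi'|^2\,dm(\xi)\,dm(\xi')
$$
we keep, in the double integral, only the pairs formed by $s(x)$ and some $s(x+hy)$. By Lemma~\ref{lem:balls}(b) we obtain
\begin{equation}\label{eq:var}
|\tau_D-a|^2\le(1-\psi-\kappa)Q(\sigma)+\psi M_h(Q(\sigma))+\kappa|\tilde\rho_D-a|^2-\frac{h^2}2\psi(D_hs)^2 .
\end{equation}
Since $\overline B(\rho_D,c)\subset\overline B(a,R)$, we have $|\rho_D-a|\le R-c$. The inequality $(R-c+t)^2\le R(R-c)+\frac Rct^2$, together with \eqref{eq:Theta} and $|s|^2\le4Q(\sigma)$, yields
$$
|\tilde\rho_D-a|^2\le R^2-Rc+\frac{C_1}{L^2}\big(Q(\sigma)+\psi(D_hs)^2\big),
$$
where $C_1$ depends only on $K$, $c$ and $\psi$. Choose $L\ge\max\{2C_1,\|D^2\psi\|_\infty\}$ with $C_1/L^2\le\min\{\frac12,\frac cR\}$. As $Q\ge R^2$, we get
$$
|\tilde\rho_D-a|^2\le\frac{R^2+Q(\sigma)}2+\frac1{2L}\psi(D_hs)^2 .
$$
When this is inserted in \eqref{eq:var}, the terms containing $D_hs$ cancel. Taking the supremum over $a\in Z$ and using Lemma~\ref{lem:balls}(b) again, we conclude that
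\begin{equation}\label{eq:Qtau}
Q(\tau)\le\Big(1-\psi-\frac\kappa2\Big)Q(\sigma)+\psi M_h(Q(\sigma))+\frac\kappa2R^2 .
\end{equation}
If $\sigma\in\K$ a.e., the right-hand side equals $R^2$, and so $\tau\in\K$ a.e.

For a viscous potential, \eqref{eq:Phi}, \eqref{eq:Qtau} and Jensen's inequality give $\gamma(\tau)\le(1-\psi-\frac\kappa2)\gamma(\sigma)+\psi M_h(\gamma(\sigma))$. Since $\mu$ is even, it follows that
$$
\int_\Om\big(\gamma(\tau)-\gamma(\sigma)\big)\,dx\le\int_\Om\Big(M_h\psi-\psi-\frac\kappa2\Big)\gamma(\sigma)\,dx .
$$
This is nonpositive, because $M_h\psi-\psi\le\frac12h^2\|D^2\psi\|_\infty\le\frac\kappa2$.
\end{proof}

\section{The dynamical model}\label{sec:dyn}

\subsection{Setting of the problem}

The following assumptions are implied by those of \cite[Theorems~3.3 and~3.4]{BGM}; for $(H_3)$, see Lemma~\ref{lem:balls}(a).

\step{$(H_1)$ Elasticity tensor.} The map $\C:\Mn\to\Mn$ is linear, symmetric and positive definite, and $\A:=\C^{-1}$.

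\step{$(H_2)$ Reference configuration.} The boundary $\partial\Om$ is $C^2$ near $\Gamma$, and $\Gamma$ is a $C^2$ submanifold of dimension $n-2$. This is used only for uniqueness.

\step{$(H_3)$ Yield region.} The set $K$ is uniformly convex.

\step{$(H_4)$ Prescribed displacements.} The boundary datum satisfies $w\in H^2(H^1)\cap H^3(L^2)$.

\step{$(H_5)$ External loads.} The body force and the traction on $\Gamma_N$ are $f=-\Div\rho$ and $g=\rho\nu$, where
$$
\rho\in H^2(L^2)\cap W^{1,\infty}(H_{\Div}),\qquad\rho_D\in W^{2,\infty}(L^\infty).
$$
The Neumann condition $\sigma\nu=g$ on $\Gamma_N$ thus means $\sigma-\rho\in\Sigma$. The loads are safe: for some $c>0$,
\begin{equation}\label{eq:safe}
\overline B(\rho_D(t,x),c)\subset K\qquad\text{for all $t$ and a.e.\ }x .
\end{equation}

\step{$(H_6)$ Initial conditions.} We have $\sigma_0\in\K$ a.e., $\sigma_0-\rho(0)\in\Sigma$, $-\Div\sigma_0=f(0)$, and $v_0-\dot w(0)\in V$.

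\subsection{Variational solutions and their regularity}

We use the formulation in terms of stress and velocity, in the spirit of \cite{J,Su}. Given $\sigma$ and $v$, the plastic strain rate $q(t)$ is the measure determined by \eqref{eq:kin} with $(v,\A\dot\sigma,\dot w)$ in place of $(u,e,w)$. Hence
\begin{equation}\label{eq:pairq}
\pair\eta q=(\eta,E\dot w-\A\dot\sigma)+(\Div\eta,\dot w-v).
\end{equation}

\begin{definition}
A \emph{variational solution} for the potential $\gamma$ is a pair $\sigma\in H^1(L^2)$, $v\in H^1(L^2)\cap L^2(BD)$, with initial value $(\sigma_0,v_0)$ and with $\gamma(\sigma)\in L^1(L^1)$, such that
\begin{equation}\label{eq:motion}
\sigma-\rho\in\Sigma,\qquad\Div(\sigma-\rho)=\dot v\qquad\text{for a.e.\ }t,
\end{equation}
and, for every $\eta\in L^2(\Sigma)$,
\begin{equation}\label{eq:VI}
\int_0^T\pair\eta q\,dt\le\int_0^T\!\!\int_\Om\big(\gamma(\sigma+\eta)-\gamma(\sigma)\big)\,dx\,dt .
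\end{equation}
\end{definition}

For $\gamma=I_\K$, inequality \eqref{eq:VI} is the principle of maximum plastic work. For a viscous potential it follows, by convexity, from
\begin{equation}\label{eq:visc}
\A\dot\sigma+D\gamma(\sigma)=Ev,\qquad v-\dot w\in V,
\end{equation}
since then $q=D\gamma(\sigma)$ and $\pair\eta q=(\eta,q)$ for $\eta\in\Sigma$. The Norton-Hoff problem of \cite{BGM} is a special case of \eqref{eq:motion}, \eqref{eq:visc}.

\begin{theorem}[\bf Existence]\label{thm:ex}
Assume $(H_1)$ and $(H_4)$--$(H_6)$. For every potential $\gamma$ there is a variational solution with
\begin{equation}\label{eq:bounds}
\|\sigma\|_{W^{1,\infty}(L^2)}+\|v\|_{W^{1,\infty}(L^2)}+\|v\|_{L^\infty(BD)}\le C,
\end{equation}
where $C$ does not depend on $\gamma$. If $\gamma$ is viscous, it is the unique solution of \eqref{eq:motion}, \eqref{eq:visc} with initial value $(\sigma_0,v_0)$.
\end{theorem}

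\begin{proof}
\step{Step 1: Viscous potentials.} Set $U=(\theta,z):=(\sigma-\rho,v-\dot w)$ and $\ell:=E\dot w-\A\dot\rho$. The system reads
\begin{equation}\label{eq:U}
\A\dot\theta=Ez+\ell-q,\qquad\dot z=\Div\theta-\ddot w,\qquad q=D\gamma(\theta+\rho),\qquad U\in\Sigma\times V .
\end{equation}
By Korn's inequality, $E$ with domain $V$ is a closed operator in $L^2$, and its adjoint is $-\Div$ with domain $\Sigma$. Hence $U\mapsto(\C Ez,\Div\theta)$ is skew-adjoint for the norm $\|U\|_*^2:=(\A\theta,\theta)+\|z\|^2$, and it generates a unitary group. Since $D\gamma$ is Lipschitz, Duhamel's formula and Picard iteration give a unique mild solution. As $U(0)\in\Sigma\times V$ and $\ell,\rho,\ddot w\in H^1(L^2)$, comparison with time translates shows that $U$ is Lipschitz. The source terms are then in $H^1(L^2)$, so that $U\in C^1([0,T];L^2)\cap C([0,T];\Sigma\times V)$. We refer to \cite[Chapter~4]{CH} for these standard facts.

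\step{Step 2: Bounds.} By \eqref{eq:safe}, $\gamma$ vanishes at $\rho+\xi$ for every $\xi\in\MD$ with $|\xi|\le c$. Convexity then gives
\begin{equation}\label{eq:coerc}
c|q|+\gamma(\sigma)\le q\cdot\theta .
\end{equation}
Testing \eqref{eq:U} with $U$, we find
$$
\frac12\frac d{dt}\|U\|_*^2+(q,\theta)=(\ell,\theta)-(\ddot w,z).
$$
This shows first that $\|U\|_*\le C$, and then that
\begin{equation}\label{eq:qL1}
\|q\|_1+\|\gamma(\sigma)\|_1\le C(1+Y),\qquad\text{where }Y:=\max_{[0,T]}\|\dot U\|_* .
\end{equation}
We repeat the computation on difference quotients in time. Since $D\gamma$ is monotone and trace free, we obtain in the limit
$$
\frac12\|\dot U(t)\|_*^2\le\frac12\|\dot U(0)\|_*^2+\int_0^t\big((\dot\ell,\dot\theta)-(\dddot w,\dot z)+(\dot q,\dot\rho_D)\big)\,dt' .
$$
As $q(0)=0$, the value $\dot U(0)$ does not depend on $\gamma$, and the last term integrates to $(q(t),\dot\rho_D(t))-\int_0^t(q,\ddot\rho_D)\,dt'$. By \eqref{eq:qL1} we get $Y^2\le C(1+Y)$. Thus $Y\le C$, and \eqref{eq:bounds} follows, because $Ev=\A\dot\sigma+q$.

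\step{Step 3: The case $\gamma=I_\K$.} Let $(\sigma_j,v_j)$ be the solution for $\gamma_j:=\frac j2d^2$, and let $(\sigma,v)$ be the weak limit in $H^1(L^2)$ of a subsequence. The initial conditions, \eqref{eq:motion} and \eqref{eq:bounds} pass to the limit. By \eqref{eq:qL1}, $d(\sigma_j)\to0$ in $L^2(L^2)$. Hence $\sigma(t)\in\K$ a.e.\ in $\Om$ for a.e.\ $t$, and by continuity for every $t$.

It suffices to check \eqref{eq:VI} when $\sigma+\eta\in\K$, and we do so by Minty's argument. Testing the $j$-th problem with $\eta+\sigma-\sigma_j$ and using \eqref{eq:pairq} and \eqref{eq:motion}, we have
$$
0\ge\int_0^T\pair{\eta+\sigma-\sigma_j}{q_j}\,dt
=\int_0^T\big(\pair\eta{q_j}+\pair{\sigma-\sigma_j}q\big)\,dt+\frac12\|(\sigma-\sigma_j,v-v_j)(T)\|_*^2 .
$$
The last integral converges to $\int_0^T\pair\eta q\,dt$, which is therefore nonpositive.
\end{proof}

We come to the main estimate. In view of \eqref{eq:bounds}, it holds for perfect plasticity and for all the Norton-Hoff problems with one and the same constant.

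\begin{theorem}[\bf Higher spatial regularity]\label{thm:reg}
Assume $(H_1)$ and $(H_3)$--$(H_6)$, and let $\sigma_0\in H^1_{loc}$ and $f\in L^2(H^1_{loc})$. Let $(\sigma,v)$ be a variational solution for a potential $\gamma$. Then, for every open set $\omega\subset\subset\Om$,
$$
\sup_{t\in[0,T]}\big(\|\nabla\sigma(t)\|_{L^2(\omega)}+\|\nabla v(t)\|_{L^2(\omega)}\big)\le C_\omega .
$$
The constant depends on $\omega$, on the data, and on a bound for $(\sigma,v)$ in $H^1(L^2)$, but not on $\gamma$.
\end{theorem}

\begin{proof}
Let $X:=\max_{[0,T]}([\sigma]_h+[v]_h)$, which is finite for each $h$. By Lemma~\ref{lem:av}(b), it suffices to bound $X$ uniformly for small $h$.

\step{Step 1: The test.} In \eqref{eq:VI} take $\eta=h^2(\Theta_h+L(\rho-\sigma))$ on $(0,t)$ and $\eta=0$ afterwards. The right-hand side is nonpositive by Proposition~\ref{prop:test}. Hence, by \eqref{eq:pairq} and \eqref{eq:motion},
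\begin{equation}\label{eq:key}
\int_0^t\pair{\Theta_h}q\,dt'\le L\int_0^t\pair{\sigma-\rho}q\,dt'\le C .
\end{equation}
Since $\Theta_h$ has compact support, the terms with $\dot w$ cancel in $\pair{\Theta_h}q$. By \eqref{eq:Theta} and $\Div\sigma=\dot v-f$,
\begin{equation}\label{eq:three}
\pair{\Theta_h}q=-(\A\dot\sigma,\Theta_h)-(v,P\dot v^h)+\big(v,Pf^h-\RR(s^h)\big).
\end{equation}

\step{Step 2: The three terms.} Each of them is estimated by Lemma~\ref{lem:av}(c). Note that $[\sigma_0]_h+[v_0]_h\le C$ by Lemma~\ref{lem:av}(b). For the first term, $\|B(s^h)\|\le C(1+X)$ by \eqref{eq:Theta}, so that
\begin{equation}\label{eq:first}
-\int_0^t(\A\dot\sigma,\Theta_h)\,dt'\ge\int_0^t\EE_h(\A\dot\sigma,\sigma)\,dt'-C(1+X)\ge\frac12\EE_h(\A\sigma(t),\sigma(t))-C(1+X).
\end{equation}
In the second term we integrate by parts in time:
\begin{align*}
-\int_0^t(v,P\dot v^h)\,dt'&=-(v,Pv^h)\Big|_0^t+\int_0^t(\dot v,Pv^h)\,dt'\\
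&\ge[v]_h^2\Big|_0^t-\int_0^t\EE_h(\dot v,v)\,dt'-CX\ \ge\ \frac12[v(t)]_h^2-C(1+X).
\end{align*}
The absolute value of the third term is at most
$$
([v]_h+C\|v\|)[f]_h+C\|v\|\,\|\sigma\|\le C(1+X)\big(1+\|\nabla f\|_{L^2(\omega')}\big).
$$
Therefore \eqref{eq:key} gives $\EE_h(\A\sigma(t),\sigma(t))+[v(t)]_h^2\le C(1+X)$ for every $t$. Since $\A$ is positive definite, $X^2\le C(1+X)$, and $X$ is bounded.
\end{proof}

\subsection{Strong solutions}

\begin{theorem}[\bf Strong dynamic evolutions]\label{thm:strong}
Assume $(H_1)$--$(H_6)$, and let $\sigma_0\in H^1_{loc}$ and $f\in L^2(H^1_{loc})$. Let $(u_0,\A\sigma_0,p_0)\in\mathcal A_{w(0)}$ with $u_0\in H^1$. There is exactly one triplet $(u,e,p)$ with
\begin{gather*}
u\in W^{2,\infty}(L^2)\cap W^{1,\infty}(H^1_{loc})\cap W^{1,\infty}(BD),\\
e\in W^{1,\infty}(L^2)\cap L^\infty(H^1_{loc}),\qquad
p\in W^{1,\infty}(\mathcal M)\cap W^{1,\infty}(L^2_{loc}),
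\end{gather*}
that has the following properties, where $\sigma:=\C e$.

\step{Compatibility and constraint:} for every $t$, $(u,e,p)(t)\in\mathcal A_{w(t)}$ and $\sigma(t)\in\K$ a.e.\ in $\Om$.

\step{Equation of motion:} for a.e.\ $t$, $\ddot u-\Div\sigma=f$ in $\Om$ and $\sigma\nu=g$ on $\Gamma_N$.

\step{Flow rule:} for a.e.\ $t$,
\begin{gather*}
H(\dot p)=\sigma_D\cdot\dot p\quad\LL^n\text{-a.e.\ in }\Om,\\
H((\dot w-\dot u)\odot\nu)=(\sigma\nu)_{\rm tan}\cdot(\dot w-\dot u)\quad\HH^{n-1}\text{-a.e.\ on }\Gamma_D .
\end{gather*}

\step{Initial condition:} $(u,\dot u,e,p)(0)=(u_0,v_0,\A\sigma_0,p_0)$.
\end{theorem}

The assumption on the initial triplet is necessary, since it is the compatibility condition at $t=0$. In $\Om$ it says that $p_0=Eu_0-\A\sigma_0$ and $\Div u_0=\tr(\A\sigma_0)$; its boundary part is left implicit in \cite{BGM}.

\begin{proof}
\step{Step 1: The evolution.} Let $(\sigma,v)$ be given by Theorem~\ref{thm:ex} for $\gamma=I_\K$. Set $u(t):=u_0+\int_0^tv\,dt'$ and $e:=\A\sigma$, and define $p(t)$ by \eqref{eq:kin}. Comparing \eqref{eq:pair} and \eqref{eq:pairq} for $\eta\in C_c^\infty(O)$, we see that $p(t)=p_0+\int_0^tq\,dt'$. The stated regularity follows from \eqref{eq:bounds} and Theorem~\ref{thm:reg}. It remains to prove that $\tr q=0$ and that the flow rule holds.

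\step{Step 2: The flow rule.} Let $I\subset(0,T)$ be measurable, $\phi\in C_c^\infty(O;[0,1])$ and $\xi\in K$. The fields
\begin{equation}\label{eq:tests}
\eta=\pm{\bf 1}_I\,\phi\,\Id\qquad\text{and}\qquad\eta={\bf 1}_I\,\phi\,(\xi-\sigma)
\end{equation}
belong to $L^2(\Sigma)$ and satisfy $\sigma+\eta\in\K$. We insert them in \eqref{eq:VI}, with $I$ arbitrary and with $\phi$ and $\xi$ in countable dense sets. For a.e.\ $t$, the first choice gives $\tr q=0$. The second gives $\xi\cdot q\le[\sigma_D\cdot q]$ as measures for all $\xi\in K$, that is, $H(q)\le[\sigma_D\cdot q]$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:flow}
H(\dot p)=[\sigma_D\cdot\dot p]\qquad\text{in }\Om\cup\Gamma_D .
\end{equation}
Since $\dot p$ is an $L^1$ function in $\Om$, the same lemma shows that \eqref{eq:flow} is equivalent to the stated flow rule.

\step{Step 3: Uniqueness.} Consider two solutions, and let $\eta:=\sigma_2-\sigma_1\in\Sigma$. By \eqref{eq:flow} and Lemma~\ref{lem:dual}, $[\eta_D\cdot\dot p_1]\le0\le[\eta_D\cdot\dot p_2]$ for a.e.\ $t$. By Lemma~\ref{lem:ibp} in the Appendix,
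$$
\frac12\frac d{dt}\|(\eta,\dot u_2-\dot u_1)\|_*^2=\pair\eta{\dot p_1}-\pair\eta{\dot p_2}\le0 .
$$
Thus the stresses and the velocities coincide, and they determine $(u,e,p)$.
\end{proof}

\section{The quasi-static model}\label{sec:qs}

In this section we assume $(H_1)$, $(H_3)$, and the part of $(H_6)$ that concerns $\sigma_0$. As in \cite{BGM}, less is required of $w$ and $\rho$.

\step{$(H_4')$} The boundary datum satisfies $w\in H^1(H^1)$.

\step{$(H_5')$} The loads are given by $\rho\in H^1(H_{\Div})$, with $\rho_D\in W^{1,\infty}(L^\infty)$, and \eqref{eq:safe} holds.

\subsection{Variational solutions and their regularity}

Let $\Sigma_0:=\{\eta\in\Sigma:\Div\eta=0\}$. A \emph{quasi-static variational solution} for $\gamma$ is a pair $(\sigma,v)\in H^1(L^2)\times L^2(BD)$ with $\sigma(0)=\sigma_0$, $\gamma(\sigma)\in L^1(L^1)$ and $\sigma(t)-\rho(t)\in\Sigma_0$ for all $t$, such that \eqref{eq:VI} holds for every $\eta\in L^2(\Sigma)$ with $\Div\eta\in L^2(L^n)$. If $\Gamma_D=\emptyset$, we normalize $v-\dot w$ to be orthogonal to the rigid motions.

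\begin{theorem}[\bf Existence]\label{thm:qsex}
For every potential $\gamma$ there is a quasi-static variational solution, bounded in $H^1(L^2)\times L^2(BD)$ independently of $\gamma$. If $\gamma$ is viscous, it is the unique solution of \eqref{eq:visc} with $\sigma-\rho\in\Sigma_0$ and $\sigma(0)=\sigma_0$.
\end{theorem}

\begin{proof}
Let $\gamma$ be viscous, and keep the notation of \eqref{eq:U}. By Korn's inequality, $EV$ is closed in $L^2$, and its orthogonal complement is $\Sigma_0$. As observed in the Appendix of \cite{BGM}, the equation $\A\dot\theta=Ez+\ell-q$ with $z\in V$ is therefore equivalent to
$$
\dot\theta=\Pi_0\C\big(\ell-D\gamma(\theta+\rho)\big),
$$
where $\Pi_0$ is the projection onto $\Sigma_0$ for the scalar product $(\A\cdot,\cdot)$. This is a Lipschitz ordinary differential equation in $\Sigma_0$, so it has a unique solution.

Testing with $\theta$ and using \eqref{eq:coerc}, we get $\|\theta\|\le C$ and then $\|q\|_1+\|\gamma(\sigma)\|_1\le C(\|\ell\|+\|\dot\theta\|)$. Testing with $\dot\theta$, we get
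$$
\int_0^T(\A\dot\theta,\dot\theta)\,dt+\|\gamma(\sigma(T))\|_1=\int_0^T\big((\ell,\dot\theta)+(q,\dot\rho_D)\big)\,dt\le C\big(1+\|\dot\theta\|_{L^2(L^2)}\big).
$$
Hence $\dot\theta$ is bounded in $L^2(L^2)$, $q$ and $\gamma(\sigma)$ are bounded in $L^2(L^1)$, and $z$ is bounded in $L^2(BD)$.

For $\gamma=I_\K$ we repeat Step~3 of the proof of Theorem~\ref{thm:ex}. Now $v_j$ converges weakly in $L^2(L^{n/(n-1)})$, which suffices for the present test fields. The kinetic term is absent, because $\Div(\sigma-\sigma_j)=0$.
\end{proof}

\begin{theorem}[\bf Higher spatial regularity of the stress]\label{thm:qsreg}
Let $\sigma_0\in H^1_{loc}$ and $f\in L^\infty(W^{1,\infty}_{loc})$, and let $(\sigma,v)$ be a quasi-static variational solution for $\gamma$. Suppose that $\gamma=I_\K$ or that $n\le4$. Then, for every open set $\omega\subset\subset\Om$,
\begin{equation}\label{eq:qsreg}
\sup_{t\in[0,T]}\|\nabla\sigma(t)\|_{L^2(\omega)}\le C_\omega .
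\end{equation}
The constant depends on $\omega$, on the data, and on a bound for $(\sigma,v)$ in $H^1(L^2)\times L^2(BD)$, but not on $\gamma$.
\end{theorem}

\begin{proof}
Let $X:=\max_{[0,T]}[\sigma]_h$. We have
$$
\|\RR(s^h)\|_n\le C\|\sqrt\psi\,s^h\|_n\le C(1+X).
$$
Indeed, $s$ is bounded if $\gamma=I_\K$, while for $n\le4$ we use $H^1\subset L^n$ and Lemma~\ref{lem:av}(a). Moreover, $Pf^h$ is a bounded function for each $h$. The test field in the proof of Theorem~\ref{thm:reg} is therefore allowed, and \eqref{eq:key}--\eqref{eq:first} hold without the term $(v,P\dot v^h)$.

Only the last term of \eqref{eq:three} needs a new estimate. We write $\Delta f^h=\Div(2Ef^h-(\Div f^h)\Id)$ and integrate by parts against mollifications of $\psi v$. Together with $BD\subset L^{n/(n-1)}$, this gives
$$
\big|\big(v,Pf^h-\RR(s^h)\big)\big|\le C\|v\|_{BD}\big(\|\nabla f\|_{L^\infty(\omega')}+1+X\big).
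$$
Hence $X^2\le C(1+X)$, and Lemma~\ref{lem:av}(b) concludes the proof.
\end{proof}

\subsection{Quasi-static evolutions}

\begin{theorem}[\bf Quasi-static evolutions with regular stress]\label{thm:qsevol}
Let $n\ge2$, $\sigma_0\in H^1_{loc}$, $f\in L^\infty(W^{1,\infty}_{loc})$ and $(u_0,\A\sigma_0,p_0)\in\mathcal A_{w(0)}$. There is a triplet $(u,e,p)\in H^1(BD\times L^2\times\mathcal M)$ with this initial value such that $\sigma:=\C e$ satisfies \eqref{eq:qsreg} and the following properties hold.

\step{Compatibility and constraint:} for every $t$, $(u,e,p)(t)\in\mathcal A_{w(t)}$ and $\sigma(t)\in\K$ a.e.\ in $\Om$.

\step{Equilibrium:} for every $t$, $-\Div\sigma=f$ in $\Om$ and $\sigma\nu=g$ on $\Gamma_N$.

\step{Flow rule:} for a.e.\ $t$, $H(\dot p)=[\sigma_D\cdot\dot p]$ in $\Om$, and also in $\Om\cup\Gamma_D$ if $f(t)\in L^n(\Om)$.
\end{theorem}

The condition $f(t)\in L^n(\Om)$ is the one under which the quasi-static product $[\sigma_D\cdot\dot p]$ is defined up to the boundary, here as in \cite[Definition~2.1]{BGM}.

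\begin{proof}
Apply Theorems~\ref{thm:qsex} and~\ref{thm:qsreg} with $\gamma=I_\K$, and follow Steps~1 and~2 of the proof of Theorem~\ref{thm:strong} up to \eqref{eq:flow}. We only have to ensure that the second field in \eqref{eq:tests} has its divergence in $L^2(L^n)$. By Lemma~\ref{lem:dual}, $\sigma(t)\in L^n$ whenever $f(t)\in L^n$. It is thus enough to use sets $I$ on which $\|\sigma\|_n+\|f\|_n$ is bounded. For the flow rule in $\Om$, argue in the same way in each ball compactly contained in $\Om$, where $f$ is bounded.
\end{proof}

\section*{Appendix}

We prove the integration by parts formula used for uniqueness. It is the $L^2$ version of a result of Kohn and Temam \cite{KT} (see also \cite[Section~6]{FG}), which is quoted in \cite{BGM}, and we follow their idea of estimating the pressure near $\Gamma$. We need Bogovski\u\i's theorem \cite[Lemma~III.3.1]{Ga}: if a bounded domain $D$ is star-shaped with respect to a ball of radius $r$, every $F\in L^2(D)$ with zero mean equals $\Div y$ for some $y\in H^1_0(D)$ with $\|\nabla y\|_{L^2(D)}\le C\|F\|_{L^2(D)}$, where $C$ depends only on $n$ and on a bound for ${\rm diam}(D)/r$.

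\begin{lemma}\label{lem:ibp}
Assume $(H_2)$. Let $(u,e,p)\in\mathcal A_w$ with $u\in L^2$ and $p|_\Om\in L^1$, and let $\eta\in\Sigma$ with $\eta_D\in L^\infty$. Then $\pair\eta p=[\eta_D\cdot p](\Om\cup\Gamma_D)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dual}, applied to a small multiple of $\eta$, shows that $[\eta_D\cdot p]$ is a bounded measure, equal to $\eta_D\cdot p$ in $\Om$. We claim that
$$
\pair{\phi\eta}p=\int_{\Om\cup\Gamma_D}\phi\,d[\eta_D\cdot p]\qquad\text{for all }\phi\in C_c^\infty(\R^n\setminus\Gamma).
$$
For $\phi\in C_c^\infty(O)$ this is the definition. By a partition of unity, it remains to consider $\phi$ supported in a small ball centered on $\Gamma_N$. Then the extension of $\phi\eta$ by zero belongs to $H_{\Div}(\R^n)$. Translating it inwards and mollifying, we approximate it in $H_{\Div}$ by fields in $C_c^\infty(\Om)$ with uniformly bounded deviatoric parts. The claim follows by dominated convergence.

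Let $N_\delta:=\{x\in\Om:{\rm dist}(x,\Gamma)<\delta\}$, so that $\LL^n(N_\delta)\le C\delta^2$. Apply the claim to cut-off functions $\phi_\delta$ equal to $1$ on $\Om\setminus N_\delta$, with $|\nabla\phi_\delta|\le C/\delta$. The lemma follows as $\delta\to0$, provided that $(\eta\nabla\phi_\delta,w-u)\to0$. Since $w-u\in L^2$ and $\eta_D$ is bounded, it suffices to show that $\pi:=\frac1n\tr\eta$ satisfies $\|\pi\|_{L^2(N_\delta)}\le C\delta$.

Let $x_0\in\Gamma$ and $D:=\Om\cap B(x_0,2\delta)$. By $(H_2)$, for $\delta$ small independently of $x_0$, the set $D$ is star-shaped with respect to a ball of radius $\delta/4$. Moreover, $B(x_0,2\delta)\setminus\Gamma_D$ contains a ball of radius $\delta/2$ centered on $\Gamma_N$. A suitable bump function on the latter ball, multiplied by $\nu(x_0)$, gives $y_0\in V$ with $\int_D\Div y_0\,dx=1$ and $|\nabla y_0|\le C\delta^{-n}$. Apply Bogovski\u\i's theorem to $\pi-(\int_D\pi)\Div y_0$ and add $(\int_D\pi)y_0$ to the solution. We obtain $y\in V$, vanishing in $\Om\setminus D$, with
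$$
\Div y=\pi\ \text{ in }D,\qquad\|\nabla y\|+\delta^{-1}\|y\|\le C\|\pi\|_{L^2(D)} .
$$
Since $\eta\in\Sigma$, we have $\|\pi\|_{L^2(D)}^2=-(\eta_D,Ey)-(\Div\eta,y)$, and therefore
$$
\|\pi\|^2_{L^2(D)}\le C\big(\|\eta_D\|^2_{L^2(D)}+\delta^2\|\Div\eta\|^2_{L^2(D)}\big).
$$
Summing over a cover of $N_\delta$ by such sets $D\subset N_{2\delta}$ with bounded overlap, we get $\|\pi\|_{L^2(N_\delta)}^2\le C\delta^2$.
\end{proof}

\end{document}
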